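\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\def\H{{\mathbb{H}}}
\def\R{{\mathbb{R}}}
\def\D{{\bf D}}
\def\g{{\bf g}}
\def\ka{\kappa}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Energy-critical NLS on $\H^3$]{A short proof of global well-posedness and scattering for the energy-critical Schr\"odinger equation on $\H^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu--Pausader--Staffilani that the defocusing equation
\begin{equation*}
(i\partial_t+\Delta_\g)u=u|u|^4
\end{equation*}
on the hyperbolic space $\H^3$ is globally well-posed and scatters in $H^1$, with uniform spacetime bounds. Like the original proof, ours takes the Euclidean theorem of Colliander--Keel--Staffilani--Takaoka--Tao as given. The induction on energy, the profile decomposition, the stability theory and the local smoothing estimate are all replaced by one fixed-time inequality, which is proved by rescaling at a maximum point of $|u|$.
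\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

Our aim is to simplify the large-data theory of the energy-critical defocusing Schr\"odinger equation
\begin{equation}\label{NLS}
(i\partial_t+\Delta_\g)u=u|u|^4,\qquad u(0)=\phi,
\end{equation}
on the hyperbolic space $(\H^3,\g)$. On $\R^3$, global regularity for this equation is due to Bourgain \cite{B} and Grillakis \cite{G} for radial data, and to Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT} in general (see also \cite{KiVi}). On hyperbolic spaces the linear and subcritical theories were developed in \cite{AnPi,Ba,BaCaSt,IoSt}, among other papers.

The mass and the energy associated to \eqref{NLS} are
\begin{equation}\label{conserve}
E^0(u)=\int|u|^2\,d\mu,\qquad E^1(u)=\int\Big(\frac12|\nabla_\g u|^2+\frac16|u|^6\Big)\,d\mu .
\end{equation}
We prove the following theorem, which is due to Ionescu--Pausader--Staffilani \cite[Theorem 1.1]{IPS}.

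\begin{theorem}\label{Main}
(a) (Global well-posedness) For every $\phi\in H^1(\H^3)$ the problem \eqref{NLS} has exactly one solution $u\in C(\R:H^1(\H^3))$. This solution conserves $E^0$ and $E^1$. The map $\phi\mapsto u$ is continuous, and in fact Lipschitz on bounded subsets of $H^1$, for the norm $\sup_{t\in\R}\|u(t)\|_{H^1}$.

(b) (Scattering) The solution satisfies
\begin{equation}\label{bound}
\|u\|_{L^{10}(\H^3\times\R)}\leq C(\|\phi\|_{H^1(\H^3)}),
\end{equation}
and there are unique $u_\pm\in H^1(\H^3)$ with $\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_\g}u_\pm\|_{H^1}=0$.
\end{theorem}

Solutions that concentrate at a point see only the Euclidean geometry, so the theorem of \cite{CKSTT} is an unavoidable input; see \cite[Section 1]{IPS}. The problem is to pass from $\R^3$ to $\H^3$. In \cite{IPS} this is done by the method of Kenig--Merle \cite{KeMe}. A sequence of solutions near the minimal blow-up energy is decomposed, in the manner of \cite{BaGe,Ker}, into Euclidean and hyperbolic profiles. Each profile is evolved by the nonlinear flow, the interactions of the profiles with each other and with the remainder are estimated, and a stability theorem puts the pieces back together. Variants of this scheme apply to other geometries \cite{IoPa,Jao,PTW} and to $\H^d$, $d\geq4$ \cite{ZZZ}.

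We never decompose a solution and never construct an approximate one. Instead we show that if $u$ has energy at most $E$ and $\|u\|_{L^{10}(\H^3\times[t_0,t])}\leq M$, then for any $\eta>0$
\begin{equation}\label{keyintro}
\|u(t)\|_{L^{10}}^{10}\leq\eta\|\nabla_\g u(t)\|_{L^6}^2+A\,\|e^{i(t-t_0)\Delta_\g}u(t_0)\|_{L^{10}}^{10}+B\,\|u(t)\|_{L^6}^6,
\end{equation}
where $B=B(E,\eta,M)$, while $A=A(E,\eta)$ \emph{does not depend on $M$}. After integration in time, the first term on the right is absorbed into the left-hand side, the second is bounded by the linear Strichartz estimate, and the third is bounded by the Morawetz inequality. Since $M$ can be chosen after $A$, this gives \eqref{bound}.

The meaning of \eqref{keyintro} is that a high peak of $u$ must already be visible in the free evolution of the data. Near such a peak $u$ looks like a Euclidean solution $v$. By dispersion, the nonlinear effects from the distant past do not reach the peak, so the incoming wave of $v$ is supplied by the free evolution. That wave cannot be small, by a compactness argument in $\R^3$ in which $M$ plays no role.

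Several of the ideas come from earlier work. Rescaling at a maximum point is the device of Gidas--Spruck \cite{GidSpr}. Bourgain \cite{B} and Tao \cite{Tao} single out the time intervals on which the free evolution is large, and treat the distant past in Duhamel's formula by the dispersive estimate. Weak continuity of a critical flow goes back at least to Bahouri--G\'erard \cite{BaGe}. The closest work we know is that of Kwak \cite{Kw} on tori, who carries out the concentration compactness argument with weak limits in place of perturbation theory. In particular, he identifies weak limits of rescaled solutions as Euclidean solutions and uses a weak form of scattering that is uniform along the sequence; our Lemmas \ref{apriori}(ii) and \ref{compact} are in the same spirit. We also mention that Chen--Wang \cite{ChWa} avoid induction on energy on $\mathbb{T}^3$, while keeping the full profile decomposition. What appears to be new here is the inequality \eqref{keyintro} and its use to close the estimates directly.

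Apart from textbook compactness theorems, the proof has three ingredients:
\begin{enumerate}
\item the classical linear estimates on $\H^3$, recalled in Section \ref{preliminaries};
\item the Euclidean theorem of \cite{CKSTT}, recalled as Theorem \ref{Euclid};
\item the Morawetz inequality of Ionescu--Staffilani \cite{IoSt}, which we reprove.
\end{enumerate}
No result of \cite{IPS} is used.

The plan is as follows. Section \ref{preliminaries} contains notation, the linear estimates, and two of their consequences for nonlinear solutions. In Section \ref{mainproof} we state \eqref{keyintro} as Proposition \ref{key} and deduce Theorem \ref{Main}. Section \ref{Eucl} is about limits of solutions as the curvature tends to zero, and Section \ref{proofkey} proves Proposition \ref{key}. For completeness, Section \ref{standard} gives the standard proofs of local well-posedness and of the Morawetz inequality.

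\section{Preliminaries}\label{preliminaries}

\subsection{Hyperbolic spaces: coordinates and rescaling}
For $\ka\in[0,1]$ let $X_\ka$ be $\R^3$ with the metric whose inverse is $\delta^{ij}+\ka^2x^ix^j$. Its volume element, gradient and Laplacian satisfy
\begin{equation}\label{coord}
\begin{split}
&d\mu_\ka=(1+\ka^2|x|^2)^{-1/2}\,dx,\qquad|\nabla_\ka f|^2=|\nabla f|^2+\ka^2|x\cdot\nabla f|^2,\\
&\Delta_\ka=\Delta+\ka^2(x^ix^j\partial_i\partial_j+3x\cdot\nabla).
\end{split}
\end{equation}
Thus $X_0$ is Euclidean space. The chart $x\mapsto(\sqrt{1+|x|^2},x)$ identifies $X_1$ with the hyperboloid model of $\H^3$, so that $\Delta_1=\Delta_\g$. The isometries of $\H^3$ act transitively, so any point can be moved to $x=0$.

We write $\|\cdot\|_p$ for the norm in $L^p(X_\ka)$, and allow it to be $+\infty$. Let $\dot H^1(X_\ka)$ be the completion of $C_0^\infty$ in the norm $\|\nabla_\ka f\|_2$. On $\H^3$ the spectrum of $-\Delta_\g$ is $[1,\infty)$. Hence $\|f\|_2\leq\|\nabla_\g f\|_2$ and $\dot H^1(\H^3)=H^1(\H^3)$.

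Let $F(u)=u|u|^4$ and consider the equation
\begin{equation}\label{NLSk}
(i\partial_t+\Delta_\ka)u=F(u)\qquad\text{on }X_\ka\times I,
\end{equation}
with energy $E^1$ defined as in \eqref{conserve}. For $\ka>0$ the rescaling
\begin{equation}\label{scaling}
U(x,t)=\ka^{1/2}u(\ka x,\ka^2t)
\end{equation}
takes linear and nonlinear solutions on $\H^3$ to solutions of the same kind on $X_\ka$. It preserves the energy and the $L^{10}_{x,t}$ norm, and
\begin{equation}\label{scaling2}
\|U(0)\|_{10}^{10}=\ka^2\|u(0)\|_{10}^{10},\qquad\|\nabla_\ka U(0)\|_6^2=\ka^2\|\nabla_\g u(0)\|_6^2.
\end{equation}

\subsection{Dispersive estimates}
We use the following known inequalities, for $f\in C^\infty_0$ and for their usual extensions by density:
\begin{align}
\|f\|_{3p/(3-p)}&\lesssim_p\|\nabla_\ka f\|_p,&&1<p<3,\label{Sob}\\
\|(-\Delta_\ka)^{1/2}f\|_p&\approx_p\|\nabla_\ka f\|_p,&&1<p<\infty,\label{Riesz}\\
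\|e^{it\Delta_\ka}f\|_{p'}&\lesssim|t|^{-3(1/p-1/2)}\|f\|_p,&&1\leq p\leq2.\label{disp}
\end{align}
They are classical for $\ka=0$. For $\ka=1$, see \cite{HoSp} for \eqref{Sob}, \cite{Str,An} for \eqref{Riesz}, and \cite{Ba,AnPi} for \eqref{disp}. All three are invariant under the dilation $x\mapsto\ka x$, so \emph{the constants are uniform in $\ka\in[0,1]$}. The same is true of all the constants in this section.

By \eqref{disp} and the theorem of Keel--Tao \cite{KeTa}, if $(i\partial_t+\Delta_\ka)w=G$ on $X_\ka\times I$ in the sense of Duhamel's formula and $t_0\in I$, then
\begin{equation}\label{Str0}
\|w\|_{L^q_tL^r_x}\lesssim\|w(t_0)\|_2+\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_x}
\end{equation}
whenever $2/q+3/r=2/\tilde q+3/\tilde r=3/2$ and $r,\tilde r\in[2,6]$. We define
\begin{equation*}
\begin{split}
&\|u\|_{Z(I)}=\|u\|_{L^{10}(X_\ka\times I)},\qquad\|u\|_{S(I)}=\|u\|_{Z(I)}+\|\nabla_\ka u\|_{L^2_tL^6_x(X_\ka\times I)},\\
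&\|G\|_{N(I)}=\|\nabla_\ka G\|_{L^{10/9}_tL^{30/17}_x(X_\ka\times I)}.
\end{split}
\end{equation*}
Apply \eqref{Str0} to $(-\Delta_\ka)^{1/2}w$ with $(\tilde q,\tilde r)=(10,30/13)$, and use \eqref{Riesz} and the case $p=30/13$ of \eqref{Sob}. This gives
\begin{equation}\label{Str1}
\sup_{t\in I}\|\nabla_\ka w(t)\|_2+\|w\|_{S(I)}\lesssim\|\nabla_\ka w(t_0)\|_2+\|G\|_{N(I)},
\end{equation}
and $w\in C(I:\dot H^1)$ when the right-hand side is finite. H\"older's inequality gives
\begin{align}
\|F(u)\|_{N(I)}&\lesssim\|u\|_{Z(I)}^4\|\nabla_\ka u\|_{L^2_tL^6_x(X_\ka\times I)},\label{non1}\\
\|F(u)-F(u')\|_{N(I)}&\lesssim(\|u\|_{S(I)}+\|u'\|_{S(I)})^4\|u-u'\|_{S(I)}.\label{non2}
\end{align}
We call a solution $u\in C(I:\dot H^1(X_\ka))$ of \eqref{NLSk} \emph{strong} if $\|u\|_{S(J)}<\infty$ for every compact interval $J\subseteq I$.

\subsection{Two estimates for nonlinear solutions}

\begin{lemma}\label{apriori}
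Let $u$ be a strong solution on $X_\ka\times I$ with $E^1(u(t))\leq E$ for all $t\in I$.

(i) There is an absolute constant $C_0$ such that
\begin{equation}\label{linear}
\int_I\|\nabla_\ka u(t)\|_6^2\,dt\leq C_0E\big(1+\|u\|_{Z(I)}^{10}\big).
\end{equation}

(ii) If $\|u\|_{Z(I)}\leq M$ and $t_0\leq s<t$ belong to $I$, then
\begin{equation}\label{past}
\big\|e^{i(t-s)\Delta_\ka}u(s)-e^{i(t-t_0)\Delta_\ka}u(t_0)\big\|_{10}\lesssim_{E,M}(t-s)^{-1/10}.
\end{equation}
\end{lemma}

\begin{proof}
(i) We may assume that $I$ is compact. Divide it into at most $1+\delta^{-10}\|u\|_{Z(I)}^{10}$ intervals on which the $Z$ norm of $u$ is at most $\delta$. On each of them \eqref{Str1} and \eqref{non1} give
\begin{equation*}
\|\nabla_\ka u\|_{L^2_tL^6_x}\lesssim E^{1/2}+\delta^4\|\nabla_\ka u\|_{L^2_tL^6_x}.
\end{equation*}
If $\delta$ is a small absolute constant the last term can be absorbed. Now square and sum.

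(ii) The function to be estimated is $-i\int_{t_0}^se^{i(t-\sigma)\Delta_\ka}F(u(\sigma))\,d\sigma$. By \eqref{Sob}--\eqref{disp},
\begin{equation*}
\|e^{i\tau\Delta_\ka}f\|_{10}\lesssim\|e^{i\tau\Delta_\ka}(-\Delta_\ka)^{1/2}f\|_{30/13}\lesssim|\tau|^{-1/5}\|\nabla_\ka f\|_{30/17}.
\end{equation*}
By H\"older's inequality in $\sigma$, the left-hand side of \eqref{past} is therefore at most
\begin{equation*}
C\Big(\int_{-\infty}^s(t-\sigma)^{-2}\,d\sigma\Big)^{1/10}\|F(u)\|_{N(I)}=C(t-s)^{-1/10}\|F(u)\|_{N(I)}.
\end{equation*}
Finally, $\|F(u)\|_{N(I)}\lesssim_{E,M}1$ by \eqref{non1} and \eqref{linear}.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

In this section $\ka=1$. The first two propositions are standard, and are proved in Section \ref{standard}.

\begin{proposition}\label{localwp}
(Local well-posedness) Let $\phi\in H^1(\H^3)$.

(i) There is a strong solution $u$ of \eqref{NLS} on an open interval $I\ni0$ such that every solution of \eqref{NLS} in $C(I':H^1)$, on any interval $I'\ni0$, is a restriction of $u$. The quantities $E^0(u)$ and $E^1(u)$ are constant on $I$.

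(ii) If $\|u\|_{Z(I)}<\infty$, then $I=\R$ and $e^{-it\Delta_\g}u(t)$ converges in $H^1$ as $t\to\pm\infty$.

(iii) If $u,u'$ are global strong solutions with $\|u\|_{S(\R)},\|u'\|_{S(\R)}\leq K$, then
\begin{equation*}
\sup_{t\in\R}\|u(t)-u'(t)\|_{H^1}\lesssim_K\|u(0)-u'(0)\|_{H^1}.
\end{equation*}
\end{proposition}

\begin{proposition}\label{Mora}
(Morawetz inequality) Every strong solution on $\H^3\times I$ satisfies
\begin{equation}\label{mor}
\int_I\|u(t)\|_6^6\,dt\leq3E^1(u).
\end{equation}
\end{proposition}

The main step is the following proposition. The order of the quantifiers is essential.

\begin{proposition}\label{key}
For all $E,\eta>0$ there is $A=A(E,\eta)>0$ with the following property. For every $M>0$ there is $B=B(E,\eta,M)>0$ such that every strong solution $u$ on $\H^3\times[t_0,t]$ with $E^1(u)\leq E$ and $\|u\|_{Z([t_0,t])}\leq M$ satisfies
\begin{equation}\label{keyineq}
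\|u(t)\|_{10}^{10}\leq\eta\|\nabla_\g u(t)\|_6^2+A\,\|e^{i(t-t_0)\Delta_\g}u(t_0)\|_{10}^{10}+B\,\|u(t)\|_6^6 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $E>0$, and let $u$ be a maximal solution, defined on $I$, with $E^1(u)\leq E$. By \eqref{Str1} there is an absolute constant $C_1$ such that $\|e^{it\Delta_\g}f\|_{Z(\R)}^{10}\leq C_1E^5$ whenever $E^1(f)\leq E$. We choose, in this order,
\begin{equation*}
\eta=\frac1{2C_0E},\qquad A=A(E,\eta),\qquad M^{10}=2AC_1E^5+3,\qquad B=B(E,\eta,M).
\end{equation*}
These numbers depend only on $E$.

Suppose that $J=[t_0,t_1]\subseteq I$ and $\|u\|_{Z(J)}=M$. We integrate \eqref{keyineq} over $t\in J$ and use \eqref{linear}:
\begin{equation*}
M^{10}\leq\frac12(1+M^{10})+AC_1E^5+B\int_J\|u(t)\|_6^6\,dt.
\end{equation*}
By the choice of $M$, this says that
\begin{equation*}
\int_J\|u(t)\|_6^6\,dt\geq 1/B.
\end{equation*}
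By \eqref{mor}, $I$ contains at most $3EB$ such intervals with disjoint interiors. Hence
\begin{equation*}
\|u\|_{Z(I)}^{10}\leq(3EB+1)M^{10}.
\end{equation*}
Since $E^1(\phi)\lesssim\|\phi\|_{H^1}^2+\|\phi\|_{H^1}^6$, this is the bound \eqref{bound}. Proposition \ref{localwp}(i) and (ii) now give global existence, uniqueness, the conservation laws, and scattering with $u_\pm=\lim_{t\to\pm\infty}e^{-it\Delta_\g}u(t)$. The states $u_\pm$ are unique because $e^{it\Delta_\g}$ is unitary on $H^1$. By \eqref{linear}, $\|u\|_{S(\R)}$ is also bounded in terms of $E$, so Proposition \ref{localwp}(iii) gives the Lipschitz dependence on $\phi$.
\end{proof}

\section{Euclidean limits}\label{Eucl}

We quote the following from \cite[Theorem 1.1 and Corollary 1.2]{CKSTT}.

\begin{theorem}\label{Euclid}
For every $\psi\in\dot H^1(\R^3)$ the equation $(i\partial_t+\Delta)v=F(v)$ has a global strong solution $v$ with $v(0)=\psi$. It is the only strong solution with these data on any interval containing $0$. Its energy is constant, and $e^{-it\Delta}v(t)$ converges in $\dot H^1$ as $t\to\pm\infty$. Moreover, for every $E$ there is $\Lambda(E)<\infty$ such that $\|v\|_{Z(\R)}\leq\Lambda(E)$ whenever $E^1(\psi)\leq E$.
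\end{theorem}

Recall Morrey's theorem: if $\Omega\subset\R^3$ is a ball, then $W^{1,6}(\Omega)$ embeds compactly in $C(\overline\Omega)$. In particular the point value in the next definition makes sense.

\begin{definition}
Let $E,L>0$. A strong solution $u$ on $X_\ka\times I$, with $0\in I$, is \emph{$(E,L)$-normalized} if
\begin{equation*}
E^1(u)\leq E,\qquad\|\nabla_\ka u(0)\|_6\leq L,\qquad|u(0,0)|=1.
\end{equation*}
\end{definition}

The following lemma will be used twice, first with $\ka_k=0$ and then with $\ka_k>0$. The constant $M$ does not appear in its conclusion.

\begin{lemma}\label{compact}
Let $\ka_k\in[0,1]$ tend to $0$, and let $s_k\leq0$. Let $u_k$ be $(E,L)$-normalized solutions on $X_{\ka_k}\times[s_k,0]$ such that, for some $M$ and $\gamma$ and all $k$,
\begin{equation*}
\|u_k\|_{Z([s_k,0])}\leq M,\qquad\limsup_{k\to\infty}\|e^{-is_k\Delta_{\ka_k}}u_k(s_k)\|_{10}\leq\gamma.
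\end{equation*}
Then there is an $(E,L)$-normalized solution $v$ on $\R^3\times\R$ with
\begin{equation}\label{concl}
\inf_{s\leq0}\|e^{-is\Delta}v(s)\|_{10}\leq\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We pass to subsequences freely, and assume that $s_k\to s_\ast\in[-\infty,0]$. By \eqref{coord}, the metrics of $X_{\ka_k}$ converge to the Euclidean metric, with all derivatives, on every ball $\Omega\subset\R^3$. Consequently, if $f_k\to f$ in distributions, each Euclidean Lebesgue norm of $f$ or $\nabla f$ used below is at most the lower limit of the corresponding norms of $f_k$ on $X_{\ka_k}$. We also use uniqueness for the free equation on $\R^3$: a solution that is bounded in $L^6$, is continuous in $t$ as a distribution, and vanishes at one time, is zero. To see this, pair it with free solutions in the Schwartz class.

\medskip
{\bf Step 1: local compactness.} Let $\rho\in\{0,1\}$ and let $\sigma_k\leq 0$ tend to $\sigma\in[-\infty,0]$. Let $w_k\in C([\sigma_k,0]:\dot H^1(X_{\ka_k}))$ be uniformly bounded solutions of
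\begin{equation*}
(i\partial_t+\Delta_{\ka_k})w_k=\rho F(w_k).
\end{equation*}
Extend them by setting $w_k(t)=w_k(\sigma_k)$ for $t<\sigma_k$. For every ball $\Omega$, the functions $w_k(t)$ are uniformly bounded in $H^1(\Omega)$. By the equation and the embedding $L^{6/5}(\Omega)\subset H^{-1}(\Omega)$, the derivatives $\partial_tw_k(t)$ are uniformly bounded in $H^{-1}(\Omega)$. The embedding $H^1(\Omega)\subset L^5(\Omega)$ is compact. So the Aubin--Lions lemma \cite[Corollary 4]{Si} and a diagonal argument give a subsequence with
\begin{equation}\label{conv}
w_k\to w\quad\text{in }C([-T,0]:L^5(\Omega))\quad\text{for all }T\text{ and }\Omega.
\end{equation}
Then $F(w_k)\to F(w)$ in $L^1_{\rm loc}$, so $(i\partial_t+\Delta)w=\rho F(w)$ on $\R^3\times(\sigma,0)$. Moreover $w(t)$ is bounded in $\dot H^1(\R^3)=\{f\in L^6:\nabla f\in L^2\}$.

\medskip
{\bf Step 2: the nonlinear limit.} Apply Step 1 to $u_k$, with $\rho=1$ and $\sigma_k=s_k$, and call the limit $u_\infty$. Then $E^1(u_\infty(0))\leq E$ and $\|\nabla u_\infty(0)\|_6\leq L$. The functions $u_k(0)$ are bounded in $W^{1,6}(\Omega)$, so they converge locally uniformly, and $|u_\infty(0,0)|=1$. Thus the global solution $v$ of Theorem \ref{Euclid} with $v(0)=u_\infty(0)$ is $(E,L)$-normalized.

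Let $I_\ast=[s_\ast,0]\cap\R$. By \eqref{linear} the norms $\|u_k\|_{S([s_k,0])}$ are bounded, so $\|u_\infty\|_{S(I_\ast)}<\infty$. By \eqref{non1} and \eqref{Str1}, the function
\begin{equation*}
e^{it\Delta}u_\infty(0)-i\int_0^te^{i(t-s)\Delta}F(u_\infty(s))\,ds
\end{equation*}
belongs to $C(I_\ast:\dot H^1)$. It equals $u_\infty$ on $I_\ast$, by uniqueness for the free equation. Hence $u_\infty$ is a strong solution on $I_\ast$, and $u_\infty=v$ there.

\medskip
{\bf Step 3: the linear limits.} Suppose that $\sigma_k\in[s_k,0]$ tends to a finite limit $\sigma$. Apply Step 1 with $\rho=0$ to $w_k(t)=e^{i(t-\sigma_k)\Delta_{\ka_k}}u_k(\sigma_k)$. By \eqref{conv} and Step 2, the limit $w$ satisfies $w(\sigma)=\lim_ku_k(\sigma_k)=v(\sigma)$. Therefore $w(0)=e^{-i\sigma\Delta}v(\sigma)$, and
\begin{equation}\label{fatou}
\|e^{-i\sigma\Delta}v(\sigma)\|_{10}\leq\limsup_{k\to\infty}\|e^{-i\sigma_k\Delta_{\ka_k}}u_k(\sigma_k)\|_{10}.
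\end{equation}
If $s_\ast$ is finite, we take $\sigma_k=s_k$ and obtain \eqref{concl}. If $s_\ast=-\infty$, we fix any $\sigma<0$ and take $\sigma_k=\sigma$ for large $k$. Then \eqref{fatou} and \eqref{past}, with $(t_0,s,t)=(s_k,\sigma,0)$, give
\begin{equation*}
\|e^{-i\sigma\Delta}v(\sigma)\|_{10}\leq\gamma+C(E,M)|\sigma|^{-1/10}.
\end{equation*}
Letting $\sigma\to-\infty$ proves \eqref{concl}.
\end{proof}

\begin{lemma}\label{lower}
For all $E,L>0$ there is $\eps=\eps(E,L)>0$ such that every $(E,L)$-normalized solution $v$ on $\R^3\times\R$ satisfies
\begin{equation*}
\|e^{-is\Delta}v(s)\|_{10}\geq\eps\qquad\text{for all }s\leq0.
\end{equation*}
\end{lemma}

\begin{proof}
If not, there are $(E,L)$-normalized Euclidean solutions $v_k$ and times $s_k\leq0$ with $\|e^{-is_k\Delta}v_k(s_k)\|_{10}\to0$. By Theorem \ref{Euclid}, Lemma \ref{compact} applies with $\ka_k=0$, $M=\Lambda(E)$ and $\gamma=0$. It gives a single normalized solution $v$ and times $\sigma_j\leq0$ such that $e^{-i\sigma_j\Delta}v(\sigma_j)\to0$ in $L^{10}$.

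The curve $s\mapsto e^{-is\Delta}v(s)$ is continuous in $\dot H^1$ and has a limit as $s\to-\infty$. So a subsequence of $e^{-i\sigma_j\Delta}v(\sigma_j)$ converges in $\dot H^1$, and the limit must be $0$. Along this subsequence $\|\nabla v(\sigma_j)\|_2\to0$, so $E^1(v)=0$ by \eqref{Sob} and conservation of energy. This contradicts $|v(0,0)|=1$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

Given $E$ and $\eta$, we set
\begin{equation*}
L=(6E/\eta)^{1/2},\qquad\eps=\eps(E,L),\qquad A=6E\,(2/\eps)^{10},
\end{equation*}
with $\eps(E,L)$ as in Lemma \ref{lower}. Suppose that for some $M$ no constant $B$ works. After translating in time, we find for each $k\geq1$ a strong solution $u_k$ on $\H^3\times[\tau_k,0]$ with $E^1(u_k)\leq E$, $\|u_k\|_{Z([\tau_k,0])}\leq M$, and
\begin{equation}\label{fail}
\eta\|\nabla_\g u_k(0)\|_6^2+A\,\|e^{-i\tau_k\Delta_\g}u_k(\tau_k)\|_{10}^{10}+k\|u_k(0)\|_6^6<\|u_k(0)\|_{10}^{10}.
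\end{equation}

In particular $u_k(0)$ is a nonzero element of $W^{1,6}(\H^3)$. By Morrey's inequality on geodesic balls of radius one, it is continuous and tends to zero at infinity. After applying an isometry, we may assume that $|u_k(0)|$ attains its maximum at $x=0$. Define $\ka_k=|u_k(0,0)|^{-2}$. Then
\begin{equation*}
k\|u_k(0)\|_6^6<\|u_k(0)\|_{10}^{10}\leq\ka_k^{-2}\|u_k(0)\|_6^6,
\end{equation*}
so $\ka_k<k^{-1/2}$.

Let $U_k(x,t)=\ka_k^{1/2}u_k(\ka_kx,\ka_k^2t)$ and $s_k=\ka_k^{-2}\tau_k$. As in \eqref{scaling}, $U_k$ is a strong solution on $X_{\ka_k}\times[s_k,0]$, with energy at most $E$ and $Z$ norm at most $M$. Also $|U_k(0,0)|=\|U_k(0)\|_\infty=1$. We drop the third term on the left of \eqref{fail}, multiply by $\ka_k^2$, and use \eqref{scaling2}:
\begin{equation*}
\eta\|\nabla_{\ka_k}U_k(0)\|_6^2+A\,\|e^{-is_k\Delta_{\ka_k}}U_k(s_k)\|_{10}^{10}\leq\|U_k(0)\|_{10}^{10}\leq\|U_k(0)\|_6^6\leq6E.
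\end{equation*}
By the choice of $L$ and $A$, the solutions $U_k$ are $(E,L)$-normalized and
\begin{equation*}
\|e^{-is_k\Delta_{\ka_k}}U_k(s_k)\|_{10}\leq\eps/2.
\end{equation*}
Lemma \ref{compact} now gives an $(E,L)$-normalized Euclidean solution $v$ with $\inf_{s\leq0}\|e^{-is\Delta}v(s)\|_{10}\leq\eps/2$. This contradicts Lemma \ref{lower}.\qed

\section{Proofs of Propositions \ref{localwp} and \ref{Mora}}\label{standard}

The arguments in this section are well known; compare \cite{CKSTT} for the local theory and \cite[Section 4]{IoSt} for the Morawetz inequality. All functions are defined on $\H^3$.

\subsection{Existence, uniqueness, and continuous dependence}
By \eqref{Str1} and \eqref{non2}, there is an absolute constant $\delta>0$ such that the map
\begin{equation*}
u\mapsto e^{it\Delta_\g}\phi-i\int_0^te^{i(t-s)\Delta_\g}F(u(s))\,ds
\end{equation*}
is a contraction on $\{\|u\|_{S(J)}\leq2\delta\}$ whenever $0\in J$ and $\|e^{it\Delta_\g}\phi\|_{S(J)}\leq\delta$. The last condition holds on a small neighborhood $J$ of $0$, so a local strong solution exists.

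Next let $u,u'\in C(J:H^1)$ be any two solutions on a compact interval $J$ that agree at a time $t_0$. Put $h=u-u'$ and $V=|u|^4+|u'|^4$, so that $|F(u)-F(u')|\lesssim V|h|$. The set $\{V(t):t\in J\}$ is compact in $L^{3/2}$. So for any $\delta'>0$ there is $K$ with $\sup_t\|V(t)\mathbf 1_{\{V(t)>K\}}\|_{3/2}\leq\delta'$. On a subinterval $J'\ni t_0$, we estimate the part of $F(u)-F(u')$ where $V>K$ in $L^2_tL^{6/5}_x$ and the rest in $L^1_tL^2_x$. Then \eqref{Str0} gives
\begin{equation*}
\|h\|_{L^\infty_tL^2_x}+\|h\|_{L^2_tL^6_x}\lesssim\delta'\|h\|_{L^2_tL^6_x}+K|J'|\,\|h\|_{L^\infty_tL^2_x}.
\end{equation*}
These norms are finite because $h\in C(J:H^1)$. Choosing $\delta'$ and then $|J'|$ small shows that $h=0$ near $t_0$, and hence on $J$ by connectedness. It follows that every solution in $C(I':H^1)$ is strong. Gluing all solutions with data $\phi$ proves Proposition \ref{localwp}(i), except for the conservation laws, which are proved in the next subsection.

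For (ii), \eqref{linear} and \eqref{non1} show that $\|F(u)\|_{N(I)}<\infty$. By \eqref{Str1},
\begin{equation*}
\|e^{-it\Delta_\g}u(t)-e^{-is\Delta_\g}u(s)\|_{H^1}\lesssim\|F(u)\|_{N([s,t])},
\end{equation*}
so $e^{-it\Delta_\g}u(t)$ converges in $H^1$ at both ends of $I$. At a finite endpoint $u(t)$ would converge as well, and $u$ could be continued. Hence $I=\R$.

For (iii), divide each of the half-lines $\pm t\geq0$ into $O_K(1)$ intervals $J$ on which $\|u\|_{S(J)}+\|u'\|_{S(J)}$ is below a small absolute constant. By \eqref{Str1} and \eqref{non2}, $\sup_{t\in J}\|u(t)-u'(t)\|_{H^1}\lesssim\|u(t_J)-u'(t_J)\|_{H^1}$, where $t_J$ is the endpoint of $J$ closest to $0$. Iterating gives (iii).

\subsection{Conservation laws}
Let $u$ be a strong solution on a compact interval $J$. For $\nu>0$ put $u_\nu=e^{\nu\Delta_\g}u$. Then $u_\nu\in C^1(J:H^m)$ for every $m$, and
\begin{equation*}
(i\partial_t+\Delta_\g)u_\nu=F(u_\nu)+e_\nu,\qquad e_\nu:=e^{\nu\Delta_\g}F(u)-F(u_\nu).
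\end{equation*}
As $\nu\to0$ we have $u_\nu\to u$ in $C(J:H^1)$ and, by \eqref{Riesz}, $\nabla_\g u_\nu\to\nabla_\g u$ in $L^2_tL^6_x$. By interpolation and \eqref{Sob} with $p=12/5$, also $u_\nu\to u$ in $L^8_tL^{12}_x$. H\"older's inequality gives
\begin{equation*}
\|\nabla_\g F(u)\|_{L^1_tL^2_x}\lesssim\|u\|_{L^8_tL^{12}_x}^4\|\nabla_\g u\|_{L^2_tL^6_x},
\end{equation*}
and a similar bound for differences. Thus $F(u_\nu)$ and $e^{\nu\Delta_\g}F(u)$ both converge to $F(u)$ in $L^1(J:H^1)$, and
\begin{equation}\label{error}
\lim_{\nu\to0}\|e_\nu\|_{L^1(J:H^1)}=0.
\end{equation}
Direct differentiation gives
\begin{equation*}
\partial_tE^0(u_\nu)=2\Im\int e_\nu\overline{u_\nu}\,d\mu,\qquad\partial_tE^1(u_\nu)=-\Re\int e_\nu\overline{\partial_tu_\nu}\,d\mu.
\end{equation*}
The functions $u_\nu$ and $\partial_tu_\nu=e^{\nu\Delta_\g}\partial_tu$ are bounded in $L^\infty(J:H^{-1})$. So \eqref{error} shows that $E^0(u)$ and $E^1(u)$ are constant.

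\subsection{The Morawetz inequality}
We use the weight of \cite{IoSt}. Let $r$ be the geodesic distance to the origin, and let $a=a(r)$ be a radial function with
\begin{equation*}
a'(r)=\frac1{\sinh^2r}\int_0^r\sinh^2s\,ds.
\end{equation*}
Since $a'$ is odd and analytic, $a$ is smooth on $\H^3$, and $\Delta_\g a=a''+2a'\coth r=1$. The bound $\sinh^2s\leq\tanh r\,\sinh s\cosh s$ for $s\leq r$ gives $0\leq a'\leq\frac12\tanh r$. Hence $|\nabla_\g a|\leq1/2$, and the eigenvalues $a''$ and $a'\coth r$ of the Hessian $\D^2a$ lie in $[0,1]$.

With $u_\nu$ as above, let
\begin{equation*}
M_\nu(t)=2\Im\int\overline{u_\nu}\,\D^\alpha a\,\D_\alpha u_\nu\,d\mu,\qquad\text{so that}\qquad|M_\nu(t)|\leq\|\nabla_\g u_\nu(t)\|_2^2\leq2E^1(u).
\end{equation*}
We differentiate and integrate by parts, which is justified because $u_\nu(t)\in H^m$ for all $m$ and $\nabla_\g a$, $\D^2a$ are bounded. The result is the virial identity
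\begin{equation*}
\begin{split}
\partial_tM_\nu={}&\int\Big(4\Re\big(\D^\alpha\D^\beta a\,\D_\alpha u_\nu\D_\beta\overline{u_\nu}\big)-(\Delta_\g^2a)|u_\nu|^2+\frac43(\Delta_\g a)|u_\nu|^6\Big)\,d\mu\\
&+2\Re\int\D^\alpha a\,\big(e_\nu\D_\alpha\overline{u_\nu}-u_\nu\D_\alpha\overline{e_\nu}\big)\,d\mu.
\end{split}
\end{equation*}
Since $\D^2a\geq0$ and $\Delta_\g a=1$, it follows that
\begin{equation*}
\partial_tM_\nu\geq\frac43\|u_\nu\|_6^6-C\|e_\nu\|_{H^1}\|u_\nu\|_{H^1}.
\end{equation*}
We integrate over $J$ and let $\nu\to0$, using \eqref{error}. This gives $\frac43\int_J\|u(t)\|_6^6\,dt\leq4E^1(u)$ for every compact $J\subseteq I$, which proves \eqref{mor}.\qed

\end{document}
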